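\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\newcommand{\lot}{\otimes^{\mathbb L}}
\newcommand{\RHom}{\mathbb R\mathrm{Hom}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Matlis equivalences and flat dimension]
{Matlis equivalences and flat dimension \\ under weaker Tor conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


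\begin{abstract}
Let $u\colon R\to U$ be an epimorphism of associative rings.
Bazzoni and Positselski obtained the first Matlis equivalence when
$\Tor_1^R(U,U)=0$, and the second one when also $\Tor_2^R(U,U)=0$.
We remove the assumption on $\Tor_2$: the same two categories are
equivalent, by the squares of the usual functors. This covers all
universal localizations, and the remaining assumption cannot be dropped.
The first equivalence is extended, in a relative form, to every ring
epimorphism. For commutative rings, we show that a homological
epimorphism of projective dimension $n\ge1$ has flat dimension at most
$n-1$, which is optimal. For even~$n$, it is enough that $\Tor_i^R(U,U)$
vanish for $1\le i\le n/2$. Examples show that this range is optimal to
within one, and that the vanishing of $\Tor_1$ alone does not suffice
for any $n\ge5$.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

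This paper asks how much vanishing of the groups $\Tor_i^R(U,U)$ is
really needed in the theory of comodules and contramodules for a ring
epimorphism. We first recall the setting and what is known.

A homomorphism of associative rings $u\colon R\rarrow U$ is an
\emph{epimorphism} if the multiplication $U\ot_RU\rarrow U$ is bijective.
It is \emph{homological} if, in addition, $\Tor_i^R(U,U)=0$ for all
$i\ge1$. A left $R$-module is a \emph{$u$-comodule} if $\Tor_i^R(U,{-})$
vanishes on it for $i=0$,~$1$, and a \emph{$u$-contramodule} if
$\Ext^i_R(U,{-})$ does. The Matlis equivalences are two equivalences
between certain classes of comodules and of contramodules.

They were found by Harrison~\cite{Harr} for $\mathbb Z\rarrow\mathbb Q$
and by Matlis~\cite{Mat} for the field of fractions of a domain.
Positselski~\cite{PMat} treated commutative localizations of projective
dimension at most~$1$, and Facchini and Nazemian~\cite{FN} obtained the
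first equivalence for certain Ore localizations. The most general
results known to us are those of Bazzoni and Positselski. They proved
the first equivalence under the assumption $\Tor_1^R(U,U)=0$
\cite[Theorem~1.3]{BP}, and the second one under the assumption
$\Tor_1^R(U,U)=0=\Tor_2^R(U,U)$ \cite[Theorem~2.3]{BP}. The second
equivalence is given by the functors $\Gamma=\Tor_1^R(K,{-})$ and
$\Delta=\Ext^1_R(K,{-})$, where $K$ is the complex $R\rarrow U$.

The condition on $\Tor_1$ says that $U$-modules are closed under
extensions, and every universal localization satisfies
it~\cite[Theorems~4.7 and~4.8]{Sch}. The condition on $\Tor_2$ can fail
already for universal localizations of finite-dimensional
algebras~\cite{NRS}.

Our main result, Theorem~\ref{second}, says that the second Matlis
equivalence holds, between the same two categories as in~\cite{BP},
as soon as $\Tor_1^R(U,U)=0$. One has to apply each of the functors
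$\Gamma$ and $\Delta$ \emph{twice}. For a surjection $R\rarrow R/I$, this
is the known equivalence between firm and closed modules over an
idempotent ideal~\cite{Kato,Qui}. The idea of iterating comes from that
case, where one replaces $I$ with $I\ot_RI$ \cite{Qui,GR}; see also the
connectivity estimates of Hebestreit and Scholze~\cite{HS}.

In Theorem~\ref{first} we extend the first equivalence to \emph{all} ring
epimorphisms. The functors stay the same, and the comodule and
contramodule conditions are replaced with relative ones, which agree with
the usual conditions when $\Tor_1^R(U,U)=0$. Section~\ref{counter} shows
that these modifications are unavoidable. The functors $\Gamma$ and
$\Delta$ do have to be squared. If $\Tor_1^R(U,U)\ne0$, then either pair
of categories considered in~\cite{BP} may admit no $R$-linear equivalence
at all, even for $R=k[x,y]$.

The last two sections concern commutative rings. Using silting theory,
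Bazzoni and Positselski proved that $\Tor_1^R(U,U)=0$ and $\pd_RU\le1$
force $U$ to be flat~\cite[Theorem~5.2]{BP}. \v S\v tov\'\i\v cek has
since shown that flat and silting epimorphisms of commutative rings
coincide~\cite{Sto}. For Noetherian rings, the vanishing of
$\Tor_1^R(U,U)$ alone implies flatness~\cite[Proposition~4.5]{AMSTV}.
Theorem~\ref{flat} extends~\cite[Theorem~5.2]{BP} to all dimensions:
for a homological epimorphism of arbitrary commutative rings and $n\ge1$,
\begin{equation} \label{drop}
 \pd_RU\le n \quad\Longrightarrow\quad \fd_RU\le n-1.
\end{equation}
The bound is attained for every~$n$. In fact, it suffices that
$\Tor_i^R(U,U)$ vanish for $1\le i\le n/2$ when $n$ is even, and for
$1\le i\le n-1$ when $n\ge3$ is odd.

One would like~\eqref{drop} to follow from $\Tor_1^R(U,U)=0$ alone.
This is true for $n\le2$, but Theorem~\ref{example} shows that it is
false for every $n\ge5$. We have not been able to decide the cases $n=3$
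and~$4$, nor to find the exact range of vanishing needed
for~\eqref{drop}. For even~$n$ we determine this range to within one
(Remark~\ref{range}).

\section{First Equivalence for an Arbitrary Epimorphism}

Let $u\colon R\rarrow U$ be a ring epimorphism, and write $U/R$ for its
cokernel. Modules are left modules. We regard the $U$-modules as a full
subcategory of the $R$-modules; it is closed under kernels and cokernels.
For a $U$-module $D$ one has $U\ot_RD\cong D\cong\Hom_R(U,D)$.
The functors $\Tor_i^R(U,{-})$ and $\Ext^i_R(U,{-})$ take values in
$U$-modules.

As in~\cite{BP}, an $R$-module $A$ is called \emph{$u$-torsionfree} if
$A\rarrow U\ot_RA$ is injective, and \emph{$u$-torsion} if $U\ot_RA=0$.
An $R$-module $B$ is called \emph{$u$-divisible} if
$\Hom_R(U,B)\rarrow B$ is surjective, and \emph{$u$-reduced} if
$\Hom_R(U,B)=0$.

We call a $u$-divisible module $M$ a \emph{weak $u$-comodule} if it is
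$u$-torsion and the map
$$
 \Tor_1^R(U,\Hom_R(U,M))\rarrow\Tor_1^R(U,M)
$$
is surjective. We call a $u$-torsionfree module $C$ a \emph{weak
$u$-contramodule} if it is $u$-reduced and the map
$$
 \Ext^1_R(U,C)\rarrow\Ext^1_R(U,\,U\ot_RC)
$$
is injective.

\begin{thm} \label{first}
Let $u\colon R\rarrow U$ be any ring epimorphism. \par
\textup{(a)} For all $R$-modules $A$ and $B$, the module $(U/R)\ot_RA$ is
a $u$-divisible weak $u$-comodule, and $\Hom_R(U/R,B)$ is a
$u$-torsionfree weak $u$-contramodule. \par
\textup{(b)} The adjoint functors $(U/R)\ot_R{-}$ and $\Hom_R(U/R,{-})$
restrict to mutually inverse equivalences between these two classes.
\end{thm}

By~(a), no larger classes can be matched by these functors. The proof
rests on the following lemma.

\begin{lem} \label{ses}
Let $0\to C\to D\to M\to0$ be an exact sequence of $R$-modules with $D$
a $U$-module. Let $\alpha\colon U\ot_RC\to D$ and
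$\beta\colon D\to\Hom_R(U,M)$ be the induced maps. \par
\textup{(a)} If $\alpha$ is bijective, then $M$ is a weak $u$-comodule.
The converse holds when $\beta$ is bijective. \par
\textup{(b)} If $\beta$ is bijective, then $C$ is a weak
$u$-contramodule. The converse holds when $\alpha$ is bijective.
\end{lem}

\begin{proof}
The map $D\to M$ factors through~$\beta$, and $C\to D$ factors
through~$\alpha$. In particular, $M$ is $u$-divisible and $C$ is
$u$-torsionfree. By the long exact sequence of Tor, $\alpha$ is bijective
if and only if $U\ot_RM=0$ and $\Tor_1^R(U,D)\to\Tor_1^R(U,M)$ is
surjective. By that of Ext, $\beta$ is bijective if and only if
$\Hom_R(U,C)=0$ and $\Ext^1_R(U,C)\to\Ext^1_R(U,D)$ is injective.
Together with the two factorizations, this gives both parts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Given $A$, put $D=U\ot_RA$ and let $C$ be the image of $A$ in~$D$, so
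that $M=D/C=(U/R)\ot_RA$. The composition $U\ot_RA\to U\ot_RC\to D$ is
the identity and its first arrow is surjective. Hence $\alpha$ is
bijective and $M$ is a weak $u$-comodule. If $A$ is a $u$-torsionfree
weak $u$-contramodule, then $C=A$, and $\beta$ is bijective by
Lemma~\ref{ses}(b). So $\beta$ identifies $A$ with the kernel
$\Hom_R(U/R,M)$ of $\Hom_R(U,M)\to M$. This identification is the unit of
the adjunction.

Given $B$, put $D=\Hom_R(U,B)$ and let $M$ be the image of $D$ in~$B$,
so that $C=\Hom_R(U/R,B)$. The composition
$D\to\Hom_R(U,M)\to\Hom_R(U,B)$ is the identity and its second arrow is
injective. Hence $\beta$ is bijective and $C$ is a weak $u$-contramodule.
If $B$ is a $u$-divisible weak $u$-comodule, then $M=B$, and $\alpha$ is
bijective by Lemma~\ref{ses}(a). It induces an isomorphism
$(U/R)\ot_RC\to B$, which is the counit.
\end{proof}

The next lemma is standard; cf.~\cite[Theorem~4.8]{Sch}.

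\begin{lem} \label{wide}
If\/ $\Tor_1^R(U,U)=0$, then $U$-modules are closed under extensions, and\/
$\Tor_1^R(U,D)=0=\Ext^1_R(U,D)$ for every $U$-module~$D$.
\end{lem}

\begin{proof}
An exact sequence $0\to D'\to U^{(X)}\to D\to0$ stays exact under
$U\ot_R{-}$. So $\Tor_1^R(U,D)$ is a quotient of $\Tor_1^R(U,U^{(X)})=0$.
Therefore $U\ot_R{-}$ preserves the exactness of any extension
$0\to D'\to E\to D\to0$ with $D$ and $D'$ $U$-modules, and
$E\cong U\ot_RE$ by the five lemma. For $D=U$ such an extension splits.
\end{proof}

Thus the word ``weak'' can be omitted from Theorem~\ref{first} when
$\Tor_1^R(U,U)=0$, and one recovers~\cite[Theorem~1.3]{BP}.

\section{Second Equivalence without the Vanishing of $\Tor_2$}

Let $K$ be the complex of $R$-$R$-bimodules $R\rarrow U$, in homological
degrees $1$ and~$0$. Put $\Tor_i^R(K,A)=H_i(K\lot_RA)$ and
$\Ext^i_R(K,B)=H^i\RHom_R(K,B)$. These left $R$-modules vanish for $i<0$.
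For $i=0$ they are $(U/R)\ot_RA$ and $\Hom_R(U/R,B)$. Write
$$
 \Gamma=\Tor_1^R(K,{-}), \qquad \Delta=\Ext^1_R(K,{-}).
$$
The triangle $R\to U\to K\to R[1]$ gives exact sequences
\begin{gather}
 0\to\Tor_1^R(U,A)\to\Gamma A\xrightarrow{\ \gamma\ }A\to U\ot_RA
 \to(U/R)\ot_RA\to0, \label{torseq} \\
 0\to\Hom_R(U/R,B)\to\Hom_R(U,B)\to B\xrightarrow{\ \delta\ }\Delta B
 \to\Ext^1_R(U,B)\to0. \label{extseq}
\end{gather}
Following~\cite{Mat,BP}, we call $A$ \emph{$u$-special} if
$(U/R)\ot_RA=0$, and $B$ \emph{$u$-cospecial} if $\Hom_R(U/R,B)=0$.
All $u$-torsion modules are $u$-special, and all $u$-reduced modules are
$u$-cospecial.

\begin{thm} \label{second}
Let $u\colon R\rarrow U$ be a ring epimorphism with\/ $\Tor_1^R(U,U)=0$.
Then $\Delta^2=\Delta\circ\Delta$ and\/ $\Gamma^2=\Gamma\circ\Gamma$
restrict to mutually inverse equivalences
$$
 \{\text{$u$-cospecial $u$-comodules}\}\ \simeq\
 \{\text{$u$-special $u$-contramodules}\}.
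$$
Objects $M$ and $C$ of these categories correspond to each other if and
only if there is a morphism $M\rarrow C$ whose kernel and cokernel are
$U$-modules.
\end{thm}

Call a morphism of $R$-modules a \emph{$u$-isomorphism} if its kernel and
cokernel are $U$-modules. By~\eqref{torseq} and~\eqref{extseq}, the map
$\gamma\colon\Gamma A\to A$ is a $u$-isomorphism when $A$ is $u$-special,
and $\delta\colon B\to\Delta B$ is one when $B$ is $u$-cospecial.
We need two lemmas. In both of them it is assumed that
$\Tor_1^R(U,U)=0$.

\begin{lem} \label{uiso}
The $u$-isomorphisms are closed under composition. If $f\colon A\to B$
is a $u$-isomorphism, then \par
\textup{(a)} $\Hom_R(M,f)$ is bijective for every $u$-comodule $M$, and\/
$\Hom_R(f,C)$ is bijective for every $u$-contramodule~$C$; \par
\textup{(b)} $(U/R)\ot_Rf$ and\/ $\Hom_R(U/R,f)$ are bijective.
\end{lem}

\begin{proof}
The first assertion follows from Lemma~\ref{wide} and the exact sequence
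$$
 0\to\ker f\to\ker gf\to\ker g\to\coker f\to\coker gf\to\coker g\to0.
$$
For the rest, factor $f$ through its image and use long exact sequences.
It then suffices to check that the four groups
$$
 \Ext^i_R(M,D),\qquad \Ext^i_R(D,C),\qquad
 \Tor_i^R(K,D),\qquad \Ext^i_R(K,D)
$$
vanish for $i=0$,~$1$ and all $U$-modules~$D$.

Let $P_\bullet$ be a projective resolution of~$M$. The complex of
projective $U$-modules $U\ot_RP_\bullet$ is exact, hence split exact, in
degrees $0$ and~$1$. Since
$\Hom_R(P_\bullet,D)=\Hom_U(U\ot_RP_\bullet,D)$, the first group
vanishes. For the second, use an exact sequence
$0\to D'\to U^{(X)}\to D\to0$. It shows that $\Hom_R(D,C)=0$ for every
$U$-module~$D$, and then that $\Ext^1_R(D,C)\cong\Hom_R(D',C)=0$.
The last two groups vanish by~\eqref{torseq}, \eqref{extseq}, and
Lemma~\ref{wide}.
\end{proof}

\begin{lem} \label{improve}
Let $T$ be the $U$-$U$-bimodule $\Tor_2^R(U,U)$. \par
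\textup{(a)} If $A$ is $u$-special, then $\Gamma A$ is $u$-torsion and\/
$\Tor_1^R(U,\Gamma A)$ is a quotient of $T\ot_RA$. If $A$ is $u$-torsion,
then $\Gamma A$ is a $u$-comodule. \par
\textup{(b)} If $B$ is $u$-cospecial, then $\Delta B$ is $u$-reduced and\/
$\Ext^1_R(U,\Delta B)$ is a subgroup of\/ $\Hom_R(T,B)$. If $B$ is
$u$-reduced, then $\Delta B$ is a $u$-contramodule.
\end{lem}

\begin{proof}
Each of the complexes $U\lot_RK$ and $K\lot_RU$ is the cone of a morphism
$U\to U\lot_RU$ that is bijective on~$H_0$. So each has no homology in
degrees below~$2$, and has $H_2=T$.

Part~(a): the complex $X=K\lot_RA$ has no homology in degrees below~$1$,
and $H_1(X)=\Gamma A$. The truncation triangle
$\tau_{\ge2}X\to X\to(\Gamma A)[1]$ gives an isomorphism
$H_1(U\lot_RX)\cong U\ot_R\Gamma A$ and a surjection
$H_2(U\lot_RX)\to\Tor_1^R(U,\Gamma A)$. On the other hand, the complex
$$
 U\lot_RX\cong(U\lot_RK)\lot_RA
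$$
has $H_1=0$ and $H_2=T\ot_RA$. Finally,
$T\ot_RA=T\ot_U(U\ot_RA)$ vanishes when $A$ is $u$-torsion.

Part~(b): the complex $Y=\RHom_R(K,B)$ has no cohomology in degrees
below~$1$, and $H^1(Y)=\Delta B$. Hence
$\Hom_R(U,\Delta B)\cong H^1\RHom_R(U,Y)$, and $\Ext^1_R(U,\Delta B)$
embeds into $H^2\RHom_R(U,Y)$. The complex
$$
 \RHom_R(U,Y)\cong\RHom_R(K\lot_RU,\,B)
$$
has $H^1=0$ and $H^2=\Hom_R(T,B)$. The latter group vanishes when $B$ is
$u$-reduced, because $T$ is a left $U$-module.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{second}]
Apply Lemma~\ref{improve} twice. For a $u$-special module $A$, we find
that $\Gamma^2A$ is a $u$-comodule, and the natural map $\Gamma^2A\to A$
is a $u$-isomorphism as a composition of two such. For a $u$-cospecial
module $B$, we find likewise that $\Delta^2B$ is a $u$-contramodule and
$B\to\Delta^2B$ is a $u$-isomorphism.

Every object of either category is both $u$-special and $u$-cospecial.
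By Lemma~\ref{uiso}(b), these two properties are invariant under
$u$-isomorphisms. So $\Delta^2$ and $\Gamma^2$ take the two categories
into each other.

Let $M$ and $C$ be objects of the two categories and $f\colon M\to C$
a $u$-isomorphism. By Lemma~\ref{uiso}(a), $f$ lifts uniquely to a map
$\theta\colon M\to\Gamma^2C$, and $\Hom_R(M',\theta)$ is bijective for
every $u$-comodule~$M'$. As $M$ and $\Gamma^2C$ are $u$-comodules,
$\theta$ is an isomorphism. Dually, $f$ extends uniquely to a map
$\Delta^2M\to C$, and this map is an isomorphism. Taking for $f$ the maps
$M\to\Delta^2M$ and $\Gamma^2C\to C$, we get isomorphisms
$M\cong\Gamma^2\Delta^2M$ and $\Delta^2\Gamma^2C\cong C$. They are
natural by uniqueness. This proves both assertions.
\end{proof}

\begin{rem}
Suppose that also $\Tor_2^R(U,U)=0$, and let $M$ and $C$ be as in the
theorem. By Lemma~\ref{improve}, $\Gamma C$ is already a $u$-comodule and
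$\Delta M$ a $u$-contramodule. Then $\Gamma^2C\cong\Gamma C$ and
$\Delta M\cong\Delta^2M$ by~\eqref{torseq} and~\eqref{extseq}, so
Theorem~\ref{second} becomes~\cite[Theorem~2.3]{BP}.
\end{rem}

\section{Three Counterexamples} \label{counter}

\begin{ex}
The functors in Theorem~\ref{second} must be squared. Let $U=R/I$ with
$I=I^2$. Then all modules are $u$-special and $u$-cospecial,
$\Gamma=I\ot_R{-}$, and $\Delta=\Hom_R(I,{-})$. The module
$M=I\ot_RI=\Gamma^2R$ is a $u$-comodule. Suppose that $\Delta M$ is a
$u$-contramodule. Then
$$
 \delta\colon\Hom_R(I,M)\rarrow\Hom_R(I,\Hom_R(I,M))=\Hom_R(M,M)
$$
is bijective, so the identity of $M$ factors through the multiplication
$I\ot_RI\to I$. The kernel of the multiplication is $\Tor_2^R(U,U)$,
which therefore vanishes. So the unsquared functors fail for
\emph{every} idempotent ideal with $\Tor_2^R(R/I,R/I)\ne0$.
Theorem~\ref{example} with $d=2$ provides such ideals.
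\end{ex}

In the next two examples, $R=k[x,y]$ for a field~$k$, which we view as
the $R$-module $R/(x,y)$. Put
$$
 E=(k[x,x^{-1}]/k[x])\ot_k(k[y,y^{-1}]/k[y]).
$$
By the K\"unneth formula, $\Tor_i^R(k,E)=0$ for $i\ne2$.

Let $r\in R$. Call an object $X$ of an $R$-linear category
\emph{$r$-null} if every sequence of morphisms $f_j\colon X\to Y$,
$j\ge0$, with $f_j=rf_{j+1}$ is zero. This property is preserved by
$R$-linear equivalences. Since $x$ and $y$ act locally nilpotently
on~$E$, this module is both $x$-null and $y$-null in any full
subcategory of $R$-modules containing it.

\begin{ex}
The assumption of Theorem~\ref{second} cannot be dropped. Let $U=k$.
Then $E$ is a $u$-cospecial $u$-comodule. A nonzero $u$-contramodule $C$
has $\Hom_R(k,C)=0$, so $C[r^{-1}]\ne0$ for $r=x$ or $r=y$. The module
$C[r^{-1}]$ is a $u$-special $u$-contramodule, and the maps
$r^{-j}\colon C\to C[r^{-1}]$ show that $C$ is not $r$-null. Hence there
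is no $R$-linear equivalence between the two categories of
Theorem~\ref{second}.
\end{ex}

\begin{ex}
The word ``weak'' cannot be dropped from Theorem~\ref{first}. Consider
the injective epimorphism $R\to U=R[x^{-1}]\times k$. The module $E$ is a
$u$-comodule, and it is $u$-divisible as a quotient of the $U$-module
$k[x^{\pm1},y^{\pm1}]$.

Let $C\ne0$ be a $u$-torsionfree $u$-contramodule. The $x$-torsion
submodule of $C$ embeds into $k\ot_RC$, so it vanishes because
$\Hom_R(k,C)=0$. Since $\Hom_R(R[x^{-1}],C)=0$, it follows that
$C/xC\ne0$. The group $\Hom_R(k,C/xC)$ embeds into $\Ext^1_R(k,C)=0$, so
$y$ acts injectively on~$C/xC$.

Let $C'$ be the $x$-adic completion of $C[y^{-1}]$. It is $u$-torsionfree,
because $x$ acts injectively on it. Each quotient
$C[y^{-1}]/x^jC[y^{-1}]$ is a $u$-contramodule, and $u$-contramodules are
closed under products and kernels. So $C'$ is a $u$-contramodule. The
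maps $y^{-j}\colon C\to C'$ are nonzero modulo~$x$, hence $C$ is not
$y$-null. Thus there is no $R$-linear equivalence between $u$-divisible
$u$-comodules and $u$-torsionfree $u$-contramodules.
\end{ex}

\section{When is the Flat Dimension Less than the Projective One?}

From now on all rings are commutative.

\begin{thm} \label{flat}
Let $u\colon R\rarrow U$ be an epimorphism of commutative rings with\/
$\pd_RU\le n$, where $n\ge1$. Assume that\/ $\Tor_i^R(U,U)=0$ for
$1\le i\le t$, where
$$
 t=\begin{cases}
 1 & \text{if $n=1$,} \\
 n/2 & \text{if $n$ is even,} \\
 n-1 & \text{if $n\ge3$ is odd.}
 \end{cases}
$$
Then\/ $\fd_RU\le n-1$. In particular, $\fd_RU<\pd_RU$ whenever $u$ is
homological and\/ $0<\pd_RU<\infty$.
\end{thm}

The proof consists of a reduction to residue fields and two vanishing
results. The reduction is a standard fact; cf.~\cite[I.3.1.6]{RG}.

\begin{lem} \label{residue}
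Let $R$ be a local ring with residue field~$k$, and let $n\ge1$. If an
$R$-module $X$ satisfies\/ $\pd_RX\le n$ and\/ $\Tor_n^R(X,k)=0$, then\/
$\fd_RX\le n-1$.
\end{lem}

\begin{proof}
Projective $R$-modules are free, so $X$ has a free resolution $P_\bullet$
of length~$n$. The differential $\partial\colon P_n\to P_{n-1}$ is
injective after tensoring with~$k$. Let $F\subset P_n$ be spanned by
finitely many basis elements. Then $\partial|_F$ is given by a finite
matrix with an invertible minor of size $\operatorname{rank}F$, so it is
split injective. Hence $\coker\partial$ is the direct limit of the
projective modules $P_{n-1}/\partial F$, and is flat.
\end{proof}

\begin{prop} \label{anyn}
Let $(R,\fm,k)$ be a local ring and $R\rarrow U$ an epimorphism with\/
$\pd_RU\le n$, where $n\ge1$. If\/ $\Tor_i^R(U,U)=0$ for
$1\le i\le\max(1,n-1)$, then\/ $\Tor_n^R(U,k)=0$.
\end{prop}

\begin{proof}
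Suppose that $\Tor_n^R(U,k)\ne0$. This group is a module over $U/\fm U$,
so $U/\fm U\ne0$. As $k\to U/\fm U$ is a ring epimorphism, we have
$U/\fm U=k$.

Let $P_\bullet$ be a free resolution of $U$ of length~$n$. The complex of
free $U$-modules $P_\bullet\ot_RU$ has $H_0=U$ and is exact in degrees
$0<i<n$. So it is the direct sum of $U$, a contractible complex, and the
module $T=\Tor_n^R(U,U)$ placed in degree~$n$. Therefore
$\Tor_n^R(U,k)=T\ot_Uk$. If $n=1$ or $u$ is homological, then $T=0$ and
we already have a contradiction.

In general, choose $z\in T\subset P_n\ot_RU$ with nonzero image in
$P_n\ot_Rk$. It lies in $F\ot_RU$, where $F\subset P_n$ is spanned by
a finite number $r$ of basis elements. Let $I\subset R$ be the finitely
generated ideal of $r\times r$ minors of $\partial|_F$. Cramer's rule
gives $Iz=0$. So some coordinate $s\in U$ of $z$ satisfies $Is=0$ and has
nonzero image in~$k$. In particular, $I\subset\fm$.

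Let $M\ne0$ be an $R$-module with $IM=0$. Then $\partial|_F\ot_RM$ is not
injective. This is McCoy's argument: choose a minor of the largest
possible size $j<r$ that does not annihilate $M$, and an element $m\in M$
that it does not kill. Enlarge its submatrix by one column. The signed
$j\times j$ minors of the resulting matrix, multiplied by~$m$, form a
nonzero element of the kernel. Since $\partial|_F$ is injective, it
follows that $I\ne0$. It also follows that the $U$-module $\Tor_n^R(U,M)$
is a nonzero submodule of $P_n\ot_RM$. Thus
\begin{equation} \label{mccoy}
 \Hom_R(U,M)\ne0 \quad\text{for every nonzero $R/I$-module $M$.}
\end{equation}

We claim that $R/I\to U/IU$ is bijective. Its cokernel $N$ satisfies
$U\ot_RN=0$, so $\Hom_R(U,\Hom_{\mathbb Z}(N,\mathbb Q/\mathbb Z))=0$,
and $N=0$ by~\eqref{mccoy}. Hence $U/IU=R/J$ for an ideal $J\supset I$.
The module $R/(I+J^2)$ is an extension of two $R/J$-modules, so it is a
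$U$-module by Lemma~\ref{wide}. Being killed by~$I$, it is killed by~$J$.
Thus $J=I+J^2$. Consequently the $R/I$-module $M=R/(I:J)$ has no nonzero
element killed by~$J$. Every morphism $U\to M$ factors through $R/J$, so
it vanishes. By~\eqref{mccoy} we get $M=0$, that is, $J=I$.

Now $s$ is invertible in the local ring $U/IU=R/I$, and $IU[s^{-1}]=0$.
So $U[s^{-1}]=R/I$. Then $I/I^2=\Tor_1^R(R/I,R/I)$ is a localization of
$\Tor_1^R(U,U)=0$. Nakayama's lemma gives $I=0$, a contradiction.
\end{proof}

For even $n$, we use Tate's resolutions~\cite{Tate}; see
\cite[Chapter~1]{GL} for the following facts. Any commutative $R$-algebra
has a resolution by a graded commutative DG algebra, obtained from a
polynomial ring over $R$ by adjoining exterior variables of odd degree
and divided power variables of positive even degree. In such an algebra
every element $a$ of positive even degree has divided powers, and
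$$
 \partial(a^{(2)})=a\,\partial a,\qquad
 (a+b)^{(2)}=a^{(2)}+ab+b^{(2)}.
$$
A morphism of DG algebras with divided powers extends to adjoined
variables, preserving divided powers, once their images are chosen
compatibly with the differential.

\begin{prop} \label{even}
Let $(R,\fm,k)$ be a local ring and $R\rarrow U$ an epimorphism with\/
$\fd_RU\le n$, where $n\ge2$ is even. If\/ $\Tor_i^R(U,U)=0$ for
$1\le i\le n/2$, then\/ $\Tor_n^R(U,k)=0$.
\end{prop}

\begin{proof}
Put $d=n/2+1$, so that $d\le n<2d$. Let $A$ be a Tate resolution of $U$
over~$R$. View $B=A\ot_RA$ as a DG algebra with divided powers over its
first factor. Then $H_i(B)=\Tor_i^R(U,U)$ vanishes for $i\ge2d$.
Let $J$ be the kernel of the multiplication $B\to A$. We have
$B=A\oplus J$ as DG $A$-modules, and $H_i(J)=0$ for $i<d$.

Choose a surjective semifree resolution $V$ of the truncation
$\tau_{\ge d}J$ over $A$, with a basis in degrees $\ge d$. This gives a
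quasi-isomorphism $f\colon V\to J$ that is surjective in degrees $>d$.
Let $A\langle V\rangle$ be obtained by adjoining the basis elements of
$V$ to $A$ as exterior and divided power variables, with the differential
of~$V$. Then $f$ extends to a morphism $g\colon A\langle V\rangle\to B$
of DG $A$-algebras with divided powers.

The algebra $A\langle V\rangle$ has an additional grading by the degree
in the new variables, and the differential preserves it. The quadratic
part $V^{(2)}$ is a DG $A$-module that is free on generators of degree
$\ge2d$. Since $H_i(B)=0$ for $i\ge2d$, induction on the degree of the
generators produces an $A$-linear null-homotopy of $g|_{V^{(2)}}$.
Hence $V^{(2)}\ot_Rk\to B\ot_Rk$ is zero in homology.

Put $F=A\ot_Rk$, so that $H_*(F)=\Tor_*^R(U,k)$ and $B\ot_Rk=F\ot_kF$.
Let $a\in F_n$ be a cycle. Then $b=1\ot a-a\ot1$ is a cycle in $J\ot_Rk$.
Both $V$ and $J$ are nonnegatively graded complexes of projective
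$R$-modules, so $f\ot_Rk$ is a quasi-isomorphism. It is also surjective
in degree $n+1$. Therefore $b$ is the image of a cycle $c\in V\ot_Rk$.
The divided square $c^{(2)}$ is a cycle in $V^{(2)}\ot_Rk$, so its image
$$
 b^{(2)}=1\ot a^{(2)}-a\ot a+a^{(2)}\ot1
$$
is a boundary in $F\ot_kF$. Under the K\"unneth isomorphism, the
component of its class in $H_n(F)\ot_kH_n(F)$ is $-[a]\ot[a]$.
Thus $[a]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}]
The assumptions pass to the localizations at the maximal ideals of~$R$,
and the conclusion can be checked there. For a local ring, combine
Lemma~\ref{residue} with Proposition~\ref{anyn} if $n$ is odd, and with
Proposition~\ref{even} if $n$ is even.
\end{proof}

A countably presented flat module has projective dimension at most~$1$
\cite[Th\'eor\`eme~I.3.2]{Laz}. So if an algebra $R$ and an $R$-module $X$
have at most countable dimension over a field, then
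\begin{equation} \label{countable}
 \pd_RX\le\fd_RX+1.
\end{equation}

\begin{ex}
The bound $n-1$ is attained. For $n=1$, take $\mathbb Z\to\mathbb Q$.
For $n\ge2$, let $k$ be a field and $V=\bigoplus_{q\in\mathbb Q_{\ge0}}ka^q$.
The augmentation $V\to k$ has a flat idempotent kernel, so it is a
homological epimorphism of flat dimension at most~$1$. Its tensor power
$R=V^{\ot(n-1)}\to k$ is homological of flat dimension at most $n-1$.
The Koszul complex gives $\Tor_{n-1}^R(k,R/(a_1,\dots,a_{n-1}))=k$.
Hence $\fd_Rk=n-1$, and $\pd_Rk=n$ by~\eqref{countable} and
Theorem~\ref{flat}.
\end{ex}

\section{Idempotent Ideal Example}

In this section we show that the number of Tor conditions in
Theorem~\ref{flat} has to grow with~$n$.

\begin{thm} \label{example}
Let $k$ be a field, $d\ge2$, and $n\ge2d+1$. There exist a commutative
$k$-algebra $R$ and a quotient $U$ of $R$ by an idempotent ideal such that
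$$
 \Tor_i^R(U,U)=0\ \text{ for }\ 0<i<d,\qquad
 \Tor_d^R(U,U)\ne0,\qquad \fd_RU=\pd_RU=n.
$$
\end{thm}

The map $R\to U$ will be the base change of a homological epimorphism to
a square-zero extension. We begin with a construction in one variable.

Put $S=k[x]$ and $S'=k[x,x^{-1}]$. With $q$ ranging over the positive
rational numbers, let
$$
 \fa=\bigoplus\nolimits_{q>0}S'a^q,\qquad
 \fb=\bigoplus\nolimits_{q>0}S'b^q,\qquad
 \Lambda=S\oplus\fa\oplus\fb.
$$
We make $\Lambda$ a commutative ring by multiplying monomials as usual
and setting $\fa\fb=0$. The element $x$ is a nonzerodivisor in~$\Lambda$,
and $\Lambda/x\Lambda=k$. We view $S$ as the $\Lambda$-module
$\Lambda/(\fa\oplus\fb)$.

Let $L_a=\bigoplus_{q\in\mathbb Q}S'a^q$, with $\fb$ acting by zero.
The $\Lambda$-module $F_a=L_a/\fa$ contains $S$ as a submodule; put
$D_a=F_a/S$. Define $F_b$ and $D_b$ symmetrically, and let $E$ be the
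pushout of $F_a\leftarrow S\to F_b$. There are exact sequences
\begin{equation} \label{twoseq}
 0\to F_a\to E\to D_b\to0,\qquad 0\to F_b\to E\to D_a\to0.
\end{equation}

\begin{lem} \label{block}
\textup{(a)} The maps $\Lambda\to\Lambda/\fa$ and $\Lambda\to S$ are
homological epimorphisms of flat dimension at most~$1$. \par
\textup{(b)} One has $(\Lambda/\fa)\lot_\Lambda E\cong D_b$ and
$(\Lambda/\fa)\lot_\Lambda D_a\cong S[1]$. \par
\textup{(c)} The map $S\lot_\Lambda E\to S\lot_\Lambda D_a$ is an
isomorphism.
\end{lem}

\begin{proof}
Consider the direct system $\Lambda\to\Lambda\to\cdots$ whose $j$-th
transition map is multiplication by $a^{1/2^{j+1}}$. Map its $j$-th term
to $\fa$ by multiplication by $a^{1/2^j}$. These maps are compatible and
jointly surjective. Each has kernel~$\fb$, which the next transition map
kills. So $\fa$ is the direct limit, and is flat. The same holds
for~$\fb$. Thus $\fa$ and $\fa\oplus\fb$ are flat idempotent ideals,
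which proves~(a).

For a $\Lambda$-module $X$, the object $(\Lambda/\fa)\lot_\Lambda X$ is
the complex $\fa\ot_\Lambda X\to X$. If $\fa X=0$, then
$\fa\ot_\Lambda X=0$, and this complex is~$X$. It is acyclic for $X=L_a$
by the description of $\fa$ as a direct limit, and for $X=\fa$ because
$\fa$ is flat and idempotent. Hence it is acyclic for $X=F_a$.
Now~(b) follows from the first sequence in~\eqref{twoseq} and from
$0\to S\to F_a\to D_a\to0$.

By symmetry $\fb\ot_\Lambda F_b\cong F_b$, while $\fa\ot_\Lambda F_b=0$.
So $S\lot_\Lambda F_b=0$, and~(c) follows from the second sequence
in~\eqref{twoseq}.
\end{proof}

Now we pass to $n$ variables. For a $\Lambda$-module $X$, write
$$
 \widetilde X=X^{\ot d}\ot k[x_{d+1},\dots,x_n],
$$
with tensor products over~$k$. Consider the rings
$$
 Q=\widetilde\Lambda,\qquad W=\widetilde{\Lambda/\fa},\qquad
 P=\widetilde S=k[x_1,\dots,x_n].
$$
There are surjections $Q\to W\to P$, and their composition is a
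retraction of the inclusion $P\subset Q$. By Lemma~\ref{block}(a) and the
K\"unneth formula, $Q\to W$ and $Q\to P$ are homological epimorphisms of
flat dimension at most~$d$. By~\eqref{countable},
\begin{equation} \label{pdWP}
 \pd_QW\le d+1,\qquad \pd_QP\le d+1.
\end{equation}
Let $N$ be the $d$-th syzygy of $k=P/(x_1,\dots,x_n)$ in its Koszul
resolution over~$P$. We view $N$ and $k$ as $Q$-modules via $Q\to P$.

\begin{lem} \label{module}
\textup{(a)} One has\/ $\pd_QN\le n-d$ and\/ $\Tor_{n-d}^Q(N,k)\cong k$.
\par
\textup{(b)} There is a $Q$-module $M$ such that
$$
 P\lot_QM=0,\qquad \Tor_{d-1}^Q(W,M)\cong N,\qquad
 \Tor_i^Q(W,M)=0\ \text{ for }\ i\ne0,\,d-1.
$$
\end{lem}

\begin{proof}
Part~(a): the Koszul complex on $x_1,\dots,x_n$ over $Q$ resolves~$k$,
because $x$ is a nonzerodivisor in $\Lambda$ and $\Lambda/x\Lambda=k$.
So $\pd_Qk\le n$. Let $N_j$ be the $j$-th syzygy of $k$ over~$P$.
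The exact sequences $0\to N_{j+1}\to P^{\binom nj}\to N_j\to0$
and~\eqref{pdWP} give $\pd_QN_j\le\max(d+1,\,n-j)$ by induction.
For $j=d$ this maximum is $n-d$, since $n\ge2d+1$. As $Q\to P$ is
homological,
$$
 \Tor_{n-d}^Q(N,k)\cong\Tor_{n-d}^P(N,k)\cong\Tor_n^P(k,k)\cong k.
$$

Part~(b): let $M_0$ be the kernel of the surjection
$\widetilde E\to\widetilde{D_a}$. By Lemma~\ref{block}(b,c) and the
K\"unneth formula, $P\lot_QM_0=0$, and there is a distinguished triangle
\begin{equation} \label{Mzero}
 W\lot_QM_0\rarrow\widetilde{D_b}\rarrow P[d]\rarrow
\end{equation}
in the derived category $\sD(Q)$.

Every $S$-module has flat dimension at most~$1$. So $\widetilde E$,
$\widetilde{D_a}$, and $\widetilde{D_b}$ have flat dimension at most~$d$
over the subring $P\subset Q$, and hence so does~$M_0$. Since $N$ is a
$d$-th syzygy, $\Tor_i^P(N,{-})$ vanishes on $M_0$ and $\widetilde{D_b}$
for $i>0$. Put $M=N\ot_PM_0=N\lot_PM_0$.

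The functor $N\lot_P{-}$ on $\sD(Q)$ is given by tensoring with a finite
free resolution of $N$ over~$P$. It commutes with $W\lot_Q{-}$ and
$P\lot_Q{-}$. Therefore $P\lot_QM=0$, and~\eqref{Mzero} yields a triangle
$$
 W\lot_QM\rarrow N\ot_P\widetilde{D_b}\rarrow N[d]\rarrow.
$$
Its middle term is a module placed in degree~$0$. As $d\ge2$, the
homology sequence gives the remaining assertions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Let $R=Q\oplus M$ be the trivial extension, with $M^2=0$, and put
$U=R\ot_QW$. The kernel of $Q\to W$ is idempotent, and hence so is the
kernel of $R\to U$. We view $N$ and $k$ as $U$-modules via $U\to W\to P$.

Consider $A=R\lot_QW\in\sD(R)$. By Lemma~\ref{module}(b), its only
nonzero homology modules are $H_0(A)=U$ and
$H_{d-1}(A)=\Tor_{d-1}^Q(M,W)\cong N$. The last isomorphism is
$R$-linear, because the ideal $M$ acts by zero on both sides. So there is
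a triangle
\begin{equation} \label{AUN}
 A\rarrow U\rarrow N[d]\rarrow A[1]
\end{equation}
in $\sD(R)$. Moreover, $M\lot_QN\cong(M\lot_QP)\lot_PN=0$, whence
\begin{equation} \label{induced}
 R\lot_QN\cong N\quad\text{in }\sD(R).
\end{equation}

By~\eqref{induced} and Lemma~\ref{module}(a), we have $\pd_RN\le n-d$.
By~\eqref{pdWP}, the object $A$ is represented by a complex of projective
$R$-modules in degrees $0,\dots,d+1$. Now~\eqref{AUN} shows that
$\pd_RU\le n$.

Let $D$ be a $U$-module. It is a $W$-module and $Q\to W$ is homological,
so $A\lot_RD\cong W\lot_QD\cong D$. Tensoring~\eqref{AUN} with $D$ and
using~\eqref{induced}, we obtain
$$
 \Tor_i^R(U,D)\cong\Tor_{i-d}^R(N,D)\cong\Tor_{i-d}^Q(N,D)
 \qquad\text{for all }i\ge1.
$$
For $D=U$, this gives $\Tor_i^R(U,U)=0$ when $0<i<d$, and
$\Tor_d^R(U,U)\cong N\ot_RU\cong N\ne0$. For $D=k$,
Lemma~\ref{module}(a) gives $\Tor_n^R(U,k)\cong k$. Hence
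$n\le\fd_RU\le\pd_RU\le n$.
\end{proof}

\begin{rem} \label{range}
Let $t(n)$ be the least $t\ge1$ such that~\eqref{drop} holds for all
epimorphisms of commutative rings with $\Tor_i^R(U,U)=0$ for
$1\le i\le t$. Theorems~\ref{flat} and~\ref{example} give $t(1)=t(2)=1$
and
$$
 m-1\le t(2m)\le m,\qquad m\le t(2m+1)\le2m\qquad(m\ge1).
$$
In particular, $t(n)\ge2$ for $n\ge5$. We do not know the exact value of
$t(n)$ for any $n\ge3$.
\end{rem}

\end{document}
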